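# A direct proof that graph products preserve von Neumann orbit equivalence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ishan and Wu proved that von Neumann orbit equivalence of groups is stable under free products and graph products. Their proof passes through a parallel theory for tracial von Neumann algebras. We give a direct proof: the coupling is an explicit matrix algebra, and one rearrangement of a sum of projections shows that it has a common fundamental domain. The same idea shortens the proof of their theorem for von Neumann algebras.

## 1. Introduction

A *fundamental domain* for an action $\sigma$ of a countable group $\Gamma$ on a von Neumann algebra $M$ is a projection $p\in M$ with $\sum_{g\in\Gamma}\sigma_g(p)=1$ strongly. The summands are then pairwise orthogonal, because projections $q,r$ with $q+r\le1$ satisfy $qr=0$.

Countable groups $\Gamma$ and $\Lambda$ are *von Neumann orbit equivalent*, written $\Gamma\sim\Lambda$, if they have commuting trace-preserving actions on a nonzero von Neumann algebra with a faithful normal semifinite trace, and these actions have a common fundamental domain of finite trace. We call such an algebra a *coupling*. This notion, due to Ishan and Wu [IW], refines the von Neumann equivalence of Ishan, Peterson and Ruth [IPR].

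Fix a simple graph with a finite or countably infinite vertex set $V$. The *graph product* of groups $(\Gamma_v)_{v\in V}$ is their free product modulo the relations that $\Gamma_v$ and $\Gamma_{v'}$ commute whenever $v$ and $v'$ are adjacent. A graph without edges gives the free product. The main theorem of [IW] is the following.

**Theorem A** ([IW, Theorems 1.3 and 1.4]). *Let $\Gamma$ and $\Lambda$ be the graph products of countable groups $(\Gamma_v)_{v\in V}$ and $(\Lambda_v)_{v\in V}$. If $\Gamma_v\sim\Lambda_v$ for every $v$, then $\Gamma\sim\Lambda$.*

A *tracial* von Neumann algebra comes with a fixed faithful normal tracial state, always denoted by $\tau$. For tracial $A$ and $B$, write $A\sim B$ if there are a tracial $Q$, a Hilbert $(A\bar\otimes Q)$-$B$-bimodule $H$ and a vector $\xi\in H$ such that
$$\langle(a\otimes q)\xi,\xi\rangle=\tau(a)\tau(q),\qquad \langle q\xi b,\xi\rangle=\tau(q)\tau(b)\qquad(a\in A,\ q\in Q,\ b\in B),$$
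and both $(A\bar\otimes Q)\xi$ and $Q\xi B$ have dense span in $H$ [IW, Definition 1.5].

**Theorem B** ([IW, Theorems 1.6 and 1.7]). *Let $A$ and $B$ be the graph products of tracial von Neumann algebras $(A_v)_{v\in V}$ and $(B_v)_{v\in V}$. If $A_v\sim B_v$ for every $v$, then $A\sim B$.*

### Previous work

For classical orbit equivalence, the analogue of Theorem A is due to Gaboriau [Ga] for free products and to Horbez and Huang [HH, Proposition 4.2] for finite graphs. Demir [De] treated measurable imbeddings. Drimbe and Vaes [DV] later proved rigidity results for graph products up to von Neumann equivalence.

The only proof of Theorems A and B known to me is that of [IW]. It reaches Theorem A in four stages.

1. The vertex couplings are converted into bimodules over group von Neumann algebras [IW, Theorem 3.11], using the analysis of fixed-point algebras in [IPR, Proposition 4.2].
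2. The bimodules are converted into embeddings [IW, Theorem 3.1].
3. The embeddings are glued to prove Theorem B. This takes one argument for independence and another for density.
4. The graph products of the group algebras are identified with $L\Gamma$ and $L\Lambda$. The resulting bimodule is converted back into a coupling, using the canonical trace on the commutant of a module.

### What is new

The theorems are those of [IW]. The contribution is a simpler proof.

Our proof of Theorem A (Sections 2 and 3) replaces the four stages by a matrix formula and a summation lemma. The lemma says that if two orbit sums agree for each pair of vertex groups, then they agree for the graph products. Since projections with sum $1$ are orthogonal, neither independence nor density has to be checked. The proof uses no group von Neumann algebras, bimodules, fixed-point algebras or graph products of operator algebras, and no result of [IW] or [IPR]. It needs only the normal form in a graph product of groups, which also underlies stage 4, and three textbook constructions: crossed products, matrix units and tensor products.

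Section 4 applies the same idea to Theorem B, where one identity gives both independence and density. Section 5 gives a short proof that $\Gamma\sim\Lambda$ if and only if $L\Gamma\sim L\Lambda$, although neither theorem now depends on this.

Several ingredients have precedents. As in [IW], we take the tensor product of the coefficient algebras at the vertices. A letter-by-letter induction also occurs in their density argument. The change here is to remove the identity terms before running it, which makes it prove orthogonality too. The matrix coordinates below are related to [IPR, Proposition 4.3], and formula (4) is a noncommutative version of the classical extension of cocycles used in [De].

## 2. A summation lemma

A word $v_1\cdots v_n$ in the alphabet $V$ is *reduced* if, between any two occurrences of a letter $v$, there is a letter different from $v$ and not adjacent to $v$. A *shuffle* interchanges two consecutive letters that are adjacent in the graph. Choose a set $\mathcal R$ containing one word from each shuffle class of reduced words, including the empty word. This choice involves only the graph. For a group $G$, put $G^\circ=G\setminus\{e\}$.

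**Normal form theorem** (Green [Gr, Theorem 3.9]). *Every element of the graph product of groups $(G_v)_{v\in V}$ has a unique expression $g_1\cdots g_n$ with $v_1\cdots v_n\in\mathcal R$ and $g_i\in G_{v_i}^\circ$.*

Green states uniqueness up to shuffles. Shuffles preserve the order of the factors from any one vertex group, so fixing the word removes the ambiguity. The case of infinite graphs follows from the finite case, since any element or relation involves only finitely many vertices.

Taking inverses, we see that every element also has a unique expression $g_n\cdots g_1$ with $v_1\cdots v_n\in\mathcal R$ and $g_i\in G_{v_i}^\circ$.

Below, an equality between sums of positive operators means equality in $[0,\infty]$ after applying any positive normal functional termwise. Such equalities may be added, rearranged and transformed by automorphisms. A sum equals $1$ in this sense exactly when it converges strongly to $1$.

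**Lemma 1.** *Let $\sigma$ and $\alpha$ be commuting actions of the graph products $\Gamma$ and $\Lambda$ on a von Neumann algebra $M$. Let $p\in M$ be a projection such that*
$$\sum_{s\in\Lambda_v}\alpha_s(p)=\sum_{g\in\Gamma_v}\sigma_g(p)\qquad\text{for every }v\in V.\tag{1}$$
*Then $\sum_{s\in\Lambda}\alpha_s(p)=\sum_{g\in\Gamma}\sigma_g(p)$.*

*Proof.* Removing the term $p$ from both sides of (1) gives
$$\sum_{s\in\Lambda_v^\circ}\alpha_s(p)=\sum_{g\in\Gamma_v^\circ}\sigma_g(p).\tag{2}$$
Fix a word $v_1\cdots v_n$, and let $s_i$ range over $\Lambda_{v_i}^\circ$ and $g_i$ over $\Gamma_{v_i}^\circ$. Apply (2) for $v=v_n,v_{n-1},\dots,v_1$ in turn. Since the actions commute,
$$
\begin{aligned}
\sum\alpha_{s_1\cdots s_n}(p)
&=\sum\sigma_{g_n}\alpha_{s_1\cdots s_{n-1}}(p)\\
&=\sum\sigma_{g_ng_{n-1}}\alpha_{s_1\cdots s_{n-2}}(p)
=\cdots=\sum\sigma_{g_n\cdots g_1}(p).
\end{aligned}
$$
Now sum over all words in $\mathcal R$. By the normal form theorem, each element of $\Lambda$ occurs exactly once on the left, and each element of $\Gamma$ exactly once on the right. ∎

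## 3. Proof of Theorem A

**Step 1: the vertex couplings as matrix algebras.** Fix $v$. Let $(M_v,\mathrm{Tr}_v)$ be a coupling of $\Gamma_v$ and $\Lambda_v$ with common fundamental domain $p_v$, scaled so that $\mathrm{Tr}_v(p_v)=1$.

Replace $M_v$ by the crossed product $M_v\rtimes(\Gamma_v\times\Lambda_v)$, with its canonical trace extending $\mathrm{Tr}_v$. The actions are now implemented by commuting unitary representations $(u_g)_{g\in\Gamma_v}$ and $(w_s)_{s\in\Lambda_v}$ in $M_v$, and
$$\sum_{g\in\Gamma_v}u_gp_vu_g^*=1=\sum_{s\in\Lambda_v}w_sp_vw_s^*.\tag{3}$$

The corner $Q_v=p_vM_vp_v$ is tracial. By (3), the elements $u_gp_vu_h^*$ are matrix units whose diagonal elements sum to $1$. Hence
$$x\longmapsto(p_vu_g^*xu_hp_v)_{g,h\in\Gamma_v}$$
identifies $M_v$ with $\mathcal B(\ell^2\Gamma_v)\bar\otimes Q_v$ (see [Ta, §IV.1]). Under this identification, $p_v$ is the diagonal matrix unit at $e$, and $u_g=\lambda_g\otimes1$, where $\lambda$ is the left regular representation. Since $w_s$ commutes with every $u_g$, its matrix is
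$$w_s=\big(c_s(g^{-1}h)\big)_{g,h\in\Gamma_v},\qquad\text{where } c_s(k)=p_vw_su_kp_v\in Q_v.$$

**Step 2: the new coupling.** Let $Q=\overline{\bigotimes}_{v\in V}Q_v$ be the tracial tensor product, and put
$$M=\mathcal B(\ell^2\Gamma)\bar\otimes Q,$$
with the trace $\mathrm{Tr}\otimes\tau$. Let $\Gamma$ act by $\sigma_g=\operatorname{Ad}(\lambda_g\otimes1)$. The diagonal matrix unit $p$ at $e$ has trace $1$ and is a fundamental domain for $\sigma$.

For $s\in\Lambda_v$, extend $c_s$ by zero to a function $\Gamma\to Q_v\subset Q$, and define
$$W_s=\big(c_s(g^{-1}h)\big)_{g,h\in\Gamma}.\tag{4}$$
This matrix is block diagonal, with one copy of $w_s$ on each left coset of $\Gamma_v$. Thus $s\mapsto W_s$ is a unitary representation of $\Lambda_v$ in $M$. The entries of $W_s$ depend only on $g^{-1}h$, so $W_s$ commutes with $\lambda_k\otimes1$ for every $k\in\Gamma$.

Suppose that $v$ and $v'$ are adjacent, so that $\Gamma_v$ and $\Gamma_{v'}$ generate their direct product in $\Gamma$. Let $s\in\Lambda_v$ and $t\in\Lambda_{v'}$. The $(g,h)$ entries of $W_sW_t$ and $W_tW_s$ both vanish unless $g^{-1}h=ab$ with $a\in\Gamma_v$ and $b\in\Gamma_{v'}$. In that case they are $c_s(a)c_t(b)$ and $c_t(b)c_s(a)$. These are equal because $Q_v$ and $Q_{v'}$ commute.

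So $W$ extends to a unitary representation of $\Lambda$ in $M$. The action $\alpha_s=\operatorname{Ad}W_s$ commutes with $\sigma$, and both actions preserve the trace because they are inner.

**Step 3: the fundamental domain.** The projection $p$ lies in the block of the coset $\Gamma_v$. By (3), both sides of (1) equal the identity of that block. Lemma 1 now gives
$$\sum_{s\in\Lambda}\alpha_s(p)=\sum_{g\in\Gamma}\sigma_g(p)=1.$$
Thus $p$ is a common fundamental domain of trace $1$, and $\Gamma\sim\Lambda$. ∎

## 4. Proof of Theorem B

For a tracial algebra $N$, put $N^\circ=\ker\tau$. For $X\subset N$, let $[X]$ be its closed linear span in $L^2(N)$. Left and right multiplications are bounded on $L^2(N)$, so $[X]=[Y]$ implies $[SXT]=[SYT]$ for all $S,T\subset N$.

The *graph product* $A$ of tracial algebras $(A_v)$ is the tracial algebra generated by trace-preserving unital copies of the $A_v$ such that:

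- $A_v$ and $A_{v'}$ commute when $v$ and $v'$ are adjacent;
- $\tau$ vanishes on $A_{v_1}^\circ\cdots A_{v_n}^\circ$ for every nonempty reduced word $v_1\cdots v_n$.

These properties determine $A$ up to a trace-preserving isomorphism fixing each $A_v$ [Mł; CF, Proposition 3.22]. The products in the second condition, together with $1$, span the $*$-algebra generated by the $A_v$. Indeed, in a product over a nonreduced word one can bring two factors from the same $A_v$ together, multiply them, split off the scalar part, and induct on the length.

We first put the definition of $A\sim B$ in coordinates. This reformulation is [IW, Theorem 3.1], and we include the proof.

**Lemma 2.** *We have $A\sim B$ if and only if, for some tracial $Q$, there is a trace-preserving embedding $B\subset N=A\bar\otimes Q$ such that*
$$\tau(QB^\circ)=\{0\}\qquad\text{and}\qquad[QB]=L^2(N).\tag{5}$$

*Proof.* The two conditions on the left $N$-module $H$ say exactly that $(H,\xi)$ is the GNS module $(L^2(N),1)$. The commutant of $N$ on $L^2(N)$ consists of the right multiplications. So a commuting right action of $B$ is the same as a normal unital $*$-homomorphism $\phi:B\to N$. The other two conditions become $\tau(q\phi(b))=\tau(q)\tau(b)$ and $[Q\phi(B)]=L^2(N)$. These say that $\phi$ preserves the trace, hence is injective, and that its image satisfies (5). ∎

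*Proof of Theorem B.* Choose embeddings $B_v\subset N_v=A_v\bar\otimes Q_v$ as in Lemma 2. By (5), the subspaces $[Q_v]$ and $[Q_vB_v^\circ]$ are orthogonal and together span $L^2(N_v)$. Thus
$$[Q_vB_v^\circ]=L^2(N_v)\ominus[Q_v]=[A_v^\circ Q_v].$$

Put $Q=\overline{\bigotimes}_vQ_v$ and $N=A\bar\otimes Q$, so that $N$ contains every $N_v$. Multiplying the last identity on the left by $Q$ gives $[QB_v^\circ]=[A_v^\circ Q]$, the analogue of (2). Moving $Q$ to the right one letter at a time, we obtain
$$[QB_{v_1}^\circ\cdots B_{v_n}^\circ]=[A_{v_1}^\circ\cdots A_{v_n}^\circ Q]\qquad\text{for every word }v_1\cdots v_n.\tag{6}$$

For a nonempty reduced word, the right side of (6) is orthogonal to $1$. Hence
$$\tau(qb_1\cdots b_n)=0\qquad(q\in Q,\ b_i\in B_{v_i}^\circ).\tag{7}$$
For adjacent $v$ and $v'$, the algebras $B_v$ and $B_{v'}$ commute because $N_v$ and $N_{v'}$ do. Together with (7) for $q=1$, this shows that the $B_v$ generate a trace-preserving copy of their graph product $B$ inside $N$.

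The products $b_1\cdots b_n$ in (7) have $L^2$-dense span in $B^\circ$, so $\tau(QB^\circ)=\{0\}$. Finally, the right sides of (6), taken over all words including the empty one, have dense span in $L^2(N)$. So $[QB]=L^2(N)$, and Lemma 2 gives $A\sim B$. ∎

## 5. Groups and their von Neumann algebras

The coordinates of Step 1 also give the link between the two notions.

**Proposition C** ([IW, Theorem 3.11]). *For countable groups, $\Gamma\sim\Lambda$ if and only if $L\Gamma\sim L\Lambda$.*

*Proof.* For a tracial $Q$, put $N=L\Gamma\bar\otimes Q$. On $L^2(N)=\ell^2\Gamma\otimes L^2(Q)$, the commutant of the left action of $Q$ is $M=\mathcal B(\ell^2\Gamma)\bar\otimes Q^{\mathrm{op}}$. The diagonal matrix unit $p\in M$ at $e$ is the projection onto $[Q]$.

We have $\Gamma\sim\Lambda$ if and only if, for some $Q$, there is a unitary representation $w$ of $\Lambda$ in $M$ that commutes with $\lambda(\Gamma)\otimes1$ and satisfies $\sum_sw_spw_s^*=1$. Indeed, such a $w$ makes $M$ a coupling, and the converse is Step 1 of Section 3.

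The elements of $M$ commuting with $\lambda(\Gamma)\otimes1$ are exactly the right multiplications by elements of $N$. So the representations $w$ commuting with $\lambda(\Gamma)\otimes1$ correspond to homomorphisms $\pi:\Lambda\to\mathcal U(N)$, through $w_s\eta=\eta\,\pi(s)^{-1}$. The range of $w_spw_s^*$ is $[Q\pi(s)^{-1}]$. Therefore $\sum_sw_spw_s^*=1$ if and only if
$$\tau(Q\pi(s))=\{0\}\ \text{ for all }s\ne e,\qquad\text{and}\qquad[Q\pi(\Lambda)]=L^2(N).$$
This says exactly that $\pi$ extends to a trace-preserving embedding $L\Lambda\subset N$ satisfying (5). Lemma 2 completes the proof. ∎
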